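# A short proof of the combinatorial complexity bound for convex sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich, Rudnev and Ten proved that for a strictly convex sequence $\{b_i\}_{i=1}^N$ the equation
$$b_{i_1}+\dots+b_{i_d}=b_{i_{d+1}}+\dots+b_{i_{2d}}$$
has $O\big(N^{2d-2+2^{-d+1}}\big)$ solutions. They also bounded the number of $d$-fold sums and the distribution of their multiplicities. We give a short, self-contained proof of all three estimates, with constants independent of $d$. It uses an injection, telescoping sums and the Cauchy–Schwarz inequality. It needs no Szemerédi–Trotter theorem, cell partition or dyadic decomposition.

## Section 1: Introduction and statement of results

Let $b_1,\dots,b_N$ be real numbers, and let $\mathfrak N_d$ count the tuples of indices $(i_1,\dots,i_{2d})$ for which
$$b_{i_1}+\dots+b_{i_d}=b_{i_{d+1}}+\dots+b_{i_{2d}}. \tag{1.1}$$
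For an arithmetic progression, $\mathfrak N_d$ has order $N^{2d-1}$. One expects far fewer solutions when the sequence is *strictly convex*, that is, when
$$b_i-b_{i-1}<b_{i+1}-b_i\qquad(1<i<N). \tag{1.2}$$
This holds whenever $b_i=f(i)$ for a strictly convex function $f$. The saving cannot exceed a factor of order $N$ in general: for $b_i=i^2$ there are at most $dN^2$ different $d$-fold sums, so $\mathfrak N_d\ge N^{2d-2}/d$.

Elekes, Nathanson and Ruzsa ([ENR00]) applied the Szemerédi–Trotter theorem ([ST83]) to sums of convex sequences, and Konyagin ([Ko00]) used it to prove $\mathfrak N_2\lesssim N^{5/2}$. (We write $a\lesssim b$ for $a=O(b)$.) Garaev ([Ga00]) found an elementary proof of Konyagin's bound, which Bradshaw, Hanson and Rudnev ([BHR22]) developed further. The estimate
$$\mathfrak N_d\lesssim N^{2d-2+2^{-d+1}}$$
for every $d$ is due to Iosevich, Rudnev and Ten ([IRT03]; the published version [IKRT06] is joint with Konyagin). Their proof combines induction on $d$ with a weighted Szemerédi–Trotter theorem and an iterative partition of the weights.

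Deeper methods have since lowered the exponent. See Shkredov ([Sh13]) for $d=2$. For $d\ge3$, the theorem of Cushman, Demeter and Wu ([CDW26]), whose proof uses harmonic analysis, implies $\mathfrak N_d\lesssim_{d,\epsilon} N^{2d-2+\epsilon}$. We claim no new exponent. Our purpose is to prove the whole main theorem of [IRT03] from first principles, as simply as we can.

### Statement of results

Fix a sequence satisfying (1.2). It need not be monotone. Let $\mathcal C_d$ be the set of sums $b_{i_1}+\dots+b_{i_d}$, and define the *weight* of a real number $c$ by
$$\nu_d(c)=\big|\{(i_1,\dots,i_d):\ b_{i_1}+\dots+b_{i_d}=c\}\big|.$$
(In [IRT03] the weights are divided by $d!$, which only makes them smaller.) Then
$$\sum_c\nu_d(c)=N^d,\qquad \sum_c\nu_d(c)^2=\mathfrak N_d. \tag{1.3}$$
List the elements of $\mathcal C_d$ as $c_1,c_2,\dots$, so that $\nu_d(c_1)\ge\nu_d(c_2)\ge\cdots$.

**Theorem 1.** *Let $d\ge2$, $\alpha=2(1-2^{-d})$ and $\beta=d-\frac43(1-2^{-d})$. Then*
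$$|\mathcal C_d|\ \ge\ N^{\alpha}/900, \tag{1.4}$$
$$\nu_d(c_t)\ \le\ 60\,N^{\beta}t^{-1/3}\qquad(1\le t\le|\mathcal C_d|), \tag{1.5}$$
$$\mathfrak N_d\ \le\ 900\,N^{2d-\alpha}. \tag{1.6}$$

*Remark.* These are the estimates (1.8)–(1.10) of [IRT03], with explicit constants. The right-hand side of (1.5) is the majorant called $\mathfrak n(t)$ there.

When the $b_j$ are integers, $\mathfrak N_d$ is the $2d$-th moment of the corresponding exponential sum, by orthogonality. Thus (1.6) also recovers the corollary in [IRT03].

**Corollary 2.** *If the $b_j$ are integers, then*
$$\Big(\int_0^1\Big|\sum_{j=1}^Ne^{2\pi i b_j\theta}\Big|^{2d}d\theta\Big)^{\frac1{2d}}\le 30^{1/d}\,N^{1-\frac{1-2^{-d}}{d}}.$$

## Section 2: Incidence theorems

Give the translate $y+\{b_1,\dots,b_N\}$ a weight $w(y)$. The following lemma bounds the number of weighted incidences between these translates and a finite set of real numbers. We write $\|w\|_1=\sum_y w(y)$ and $\|w\|_2^2=\sum_y w(y)^2$.

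**Lemma 3.** *Let $\{b_i\}_{i=1}^N$ be strictly convex, let $X\subset\mathbb R$ have $t$ elements, and let $w:\mathbb R\to[0,\infty)$ have finite support. Then*
$$I=\sum_{x\in X}\sum_{i=1}^N w(x-b_i)\ \le\ 6\,\big(N\,t^2\,\|w\|_1\,\|w\|_2^2\big)^{1/3}. \tag{2.1}$$

The form of this bound is known. It corresponds to the main term of the weighted Szemerédi–Trotter theorem in Mudgal's paper ([Mu20], Lemma 3.1), which is deduced from the unweighted theorem by dyadic decomposition and then applied in an induction on the number of summands. See also Lund ([Lu20]).

The shortest route to Theorem 1 that we can assemble from the literature has three stages:

1. Bound the number of sums with about $r$ representations in an unweighted sumset, by Garaev's pigeonhole argument with "lucky pairs" ([BHR22], Section 3; compare [ST07]).
2. Insert the weights by splitting them into dyadic classes, and sum the resulting bounds.
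3. Recover $\mathfrak N_d$ by treating light and heavy sums separately, with an optimized cut-off.

Here the first two stages are replaced by one application of the Cauchy–Schwarz inequality, valid for arbitrary weights. The device is to give every incidence a length, namely its distance from the previous incidence on the same translate. The first incidence is measured from an artificial origin, so there are no exceptional incidences and no error terms. The third stage is replaced by a standard telescoping sum.

Three ideas are borrowed. The induction on $d$ comes from [IRT03]. Comparing consecutive representations, and recovering them from their gaps by convexity, is Garaev's idea. Playing distinct lattice steps against a bound on their total length goes back to Jarník ([Ja26]). No result from these papers is used below.

## Section 3: Proof of Theorem 1

We assume Lemma 3, which is proved in the next section. For $d\ge0$ put $\alpha_d=2-2^{1-d}$. We show by induction that
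$$\mathfrak N_d\le 900\,N^{2d-\alpha_d}, \tag{3.1}$$
which is (1.6). The other two estimates follow at the end.

**The case $d=0$.** The empty sum is $0$, so $\nu_0$ is the indicator function of $\{0\}$ and $\mathfrak N_0=1$. Since $\alpha_0=0$, (3.1) holds.

**The case $d-1\Rightarrow d$.** Let $S_t=\nu_d(c_1)+\dots+\nu_d(c_t)$, with $S_0=0$. Since $\nu_d(c)=\sum_i\nu_{d-1}(c-b_i)$, Lemma 3 with $X=\{c_1,\dots,c_t\}$ and $w=\nu_{d-1}$ gives, by (1.3),
$$S_t^3\le At^2,\qquad\text{where } A=216\,N^d\,\mathfrak N_{d-1}.$$
The weights are non-increasing, so $\nu_d(c_t)\le S_t/t$. Hence
$$\nu_d(c_t)^3\le A/t\qquad\text{and}\qquad \nu_d(c_t)^2\le A/S_t. \tag{3.2}$$
By the second inequality,
$$\nu_d(c_t)^2\le\sqrt A\,\frac{\nu_d(c_t)}{\sqrt{S_t}}=\sqrt A\,\frac{S_t-S_{t-1}}{\sqrt{S_t}}\le2\sqrt A\,\big(\sqrt{S_t}-\sqrt{S_{t-1}}\big).$$
Sum over $t$. The last $S_t$ equals $N^d$, so
$$\mathfrak N_d\le2\sqrt{AN^d}\le30\,N^d\sqrt{\mathfrak N_{d-1}}\le900\,N^{2d-1-\alpha_{d-1}/2}.$$
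As $1+\alpha_{d-1}/2=\alpha_d$, this proves (3.1).

Now (3.1) for $d-1$ gives $A\le216\cdot900\,N^{3d-2-\alpha_{d-1}}\le60^3N^{3\beta}$, so the first inequality in (3.2) yields (1.5). Finally, (1.3) and the Cauchy–Schwarz inequality give $|\mathcal C_d|\ge N^{2d}/\mathfrak N_d$, which yields (1.4). $\square$

## Section 4: Proof of Lemma 3

It suffices to prove (2.1) for strictly increasing sequences, with $3$ in place of $6$. Indeed, if $m$ is the first index at which $b_m$ is minimal, then $b_m,b_{m-1},\dots,b_1$ and $b_{m+1},\dots,b_N$ are strictly increasing, strictly convex sequences of length at most $N$ (the second may be empty), and their contributions to $I$ add.

So let $b_1<\dots<b_N$, write $X=\{x_1<\dots<x_t\}$, and assume $I>0$. Give each point $(i,k)$ of the grid $\{1,\dots,N\}\times\{1,\dots,t\}$ the weight $W=w(x_k-b_i)$. Then $I=\sum W$, where unlabelled sums run over the grid.

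Partition the grid into *chains* according to the value of $y=x_k-b_i$. Since $b_i$ and $x_k$ are strictly increasing, a chain can be listed as $(i_1,k_1),\dots,(i_r,k_r)$ with both coordinates strictly increasing. Put $(i_0,k_0)=(0,0)$. Define the *step* and the *length* of the point $(i_j,k_j)$ by
$$(p,q)=(i_j-i_{j-1},\,k_j-k_{j-1}),\qquad \ell=\frac pN+\frac qt.$$
Here $p$ and $q$ are positive integers. We need two facts.

**Each chain has total length at most 2.** Its lengths telescope to $i_r/N+k_r/t$. Since $W=w(y)$ throughout the chain with value $y$, it follows that
$$\sum W\ell\le2\|w\|_1,\qquad \sum W^2\ell\le2\|w\|_2^2. \tag{4.1}$$

**For fixed $k$, the step of $(i,k)$ determines $i$.** If $q=k$, the point is the first of its chain, and $i=p$. Otherwise $(i-p,k-q)$ lies in the same chain, so
$$b_i-b_{i-p}=x_k-x_{k-q}.$$
The left-hand side is a sum of $p$ consecutive differences, so by (1.2) it is strictly increasing in $i$. Hence at most one $i$ satisfies the equation.

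Thus each step $(p,q)$ occurs at most $t$ times in the grid, and for every $\delta>0$,
$$\sum_{\ell\le\delta}\frac1\ell\ \le\ t\sum_{\substack{p,q\ge1\\ p/N+q/t\le\delta}}\frac1{p/N+q/t}\ \le\ Nt^2\iint\limits_{\substack{u,v>0\\ u+v\le\delta}}\frac{du\,dv}{u+v}\ =\ \delta Nt^2. \tag{4.2}$$
The middle inequality compares the term $(p,q)$ with the integral over the rectangle $\big(\frac{p-1}N,\frac pN\big]\times\big(\frac{q-1}t,\frac qt\big]$, which has area $1/(Nt)$.

To finish, use $W\le W\ell/\delta$ at the points with $\ell>\delta$, and apply the Cauchy–Schwarz inequality to the others. By (4.1) and (4.2),
$$I\ \le\ \frac1\delta\sum W\ell+\Big(\sum W^2\ell\Big)^{1/2}\Big(\sum_{\ell\le\delta}\frac1\ell\Big)^{1/2}\ \le\ \frac{2\|w\|_1}\delta+\big(2\delta Nt^2\|w\|_2^2\big)^{1/2}.$$
Take $\delta=6\|w\|_1/I$. The first term is then $I/3$, so $(2I/3)^2\le12Nt^2\|w\|_1\|w\|_2^2/I$. This says that $I^3\le27\,Nt^2\|w\|_1\|w\|_2^2$, as required. $\square$
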